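\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\met}{mp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

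\begin{document}

\title{The algebraic functional equation for varieties of odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the algebraic functional equation of theta functions from Jacobians to the middle cohomology of all smooth projective families of odd dimension, over any regular base on which $2$ is invertible. The obstruction to extracting a square root of the Hodge determinant, corrected by an explicit sign, equals the obstruction to lifting the monodromy modulo $4$ to the metaplectic group. Thus half-forms and the bundle of second order theta functions exist algebraically, although the intermediate Jacobian does not. The proof uses no moduli space and no lifting to characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Since Jacobi and Riemann it has been known that theta functions transform by the square root of a determinant. For the theta constants of second order,
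$$
\vartheta_w(\tau)=\sum_{x\in\ZZ^g,\ x\equiv w\ (2)}e^{\pi i\,x^t\tau x/2},\qquad w\in(\ZZ/2\ZZ)^g,
$$
the factor attached to $\gamma=\mat ABCD\in\Sp_{2g}(\ZZ)$ is the product of $\sqrt{\det(C\tau+D)}$ and a constant matrix. Up to sign, this matrix depends only on $\gamma$ modulo $4$. Each of the two factors is ambiguous by a sign, and the functional equation says that the ambiguities cancel. The first belongs to the Hodge bundle and the second to the points of order $4$.

For abelian schemes this relation has been made algebraic by Moret-Bailly \cite{MB1,MB2}, Faltings and Chai \cite[Theorem I.5.1]{FC}, and Candelori \cite{C1,C2}. In \cite{C1}, following ideas of Deligne, a \emph{theta multiplier bundle} $\cM$ is attached to the $4$-torsion of a principally polarized abelian scheme with theta characteristic. The product of $\cM$ and the Hodge bundle is then shown to have a square root, the bundle of half-forms. The proof is a computation in the Picard group of the moduli stack.

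Both sides of this relation make sense for any family of varieties of odd dimension. Over $\CC$ they are compared by means of the integral lattice and the intermediate Jacobian; see \cite{HS} for a topological treatment. In characteristic $p$ there is no such lattice, the varieties need not lift to characteristic zero, and their moduli spaces are inaccessible. We show that the relation holds nevertheless.

Let $f:X\to S$ be smooth and projective of relative dimension $n=2m+1$, and put
$$
V_X:=R^nf_*\ZZ_2(m+1)/\text{torsion},\qquad
\underline\omega_X:=\bigotimes_{p=0}^m\det Rf_*\Omega^p_{X/S}.
$$
The sheaf $V_X/4$ carries a perfect alternating pairing with values in $\mu_4$. Let $\met(V_X)\in H^2(S,\mu_2)$ be the obstruction to lifting its monodromy to the metaplectic double cover (Definition \ref{def:mp}). The determinant of $\bigoplus_{i<n}R^if_*\QQ_2$, reduced modulo $4$, is a quadratic character. Let $\cS_X$ be the associated line bundle, whose square is trivial.

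\begin{theorem}[Key formula]\label{thm:main}
Let $S$ be a connected regular noetherian scheme over $\ZZ[1/2]$. Let $X\to S$ be smooth and projective, with geometrically connected fibers of odd dimension. Then
$$
c_1(\underline\omega_X\otimes\cS_X)=\met(V_X)\qquad\text{in }H^2_{\text{\rm\'et}}(S,\mu_2).
$$
\end{theorem}

For curves, $\underline\omega_X$ is the Hodge bundle and $\cS_X$ is trivial, so we obtain the cancellation of signs described above. Section \ref{sec:FE} draws the following consequences in every odd dimension.
\begin{itemize}
\item[(i)] There is a vector bundle of second order theta functions on $S$.
\item[(ii)] If $i\in\cO_S$ and $V_X/4$ has a theta characteristic, then $\underline\omega_X\otimes\cS_X\otimes\cM$ has a square root, where $\cM$ is the multiplier bundle of \cite{C1}.
\item[(iii)] Over any field of characteristic not $2$, the Galois representation $V_X/4$ lifts to the metaplectic group. If the field is infinite and $V_X$ has rank two, as for a rigid Calabi--Yau threefold, then $V_X/4$ is the $4$-torsion of an elliptic curve over that field.
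\end{itemize}
The theorem asserts that square roots exist. It does not select a preferred one, as the theta divisor does in \cite{C1}.

The closest earlier results for general varieties concern even dimension. T.~Saito computed the determinant of the middle cohomology \cite{S1}, a result that we use, and studied its second Stiefel--Whitney class \cite{S2}. The signature theorem of \cite{Sig} determines the intersection form over an algebraically closed field of characteristic $p$. Wu formulas over arithmetic bases are proved in \cite{CSZ}, and a class of degree three for symplectic local systems is studied in \cite{AV}.

Our proof starts from the observation that $\PP(T_X)$ is the branch divisor of a double cover of the Hilbert square of $X$. This device comes from Quillen's work on cobordism \cite{Q} and Rost's degree formula \cite{R}. A branch divisor is linearly equivalent to twice a divisor. After adding ample classes, we degenerate it to a union of two conjugate divisors, whose contributions cancel modulo $2$. The degenerations are those of double point cobordism \cite{LP}. The main difficulty is that classes in $\Pic(S)/2$ disappear at the generic point, so every general position argument must be made without losing them.

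Sections \ref{sec:4groups} and \ref{sec:det} define the two sides of the formula. Section \ref{sec:linear} treats general position and degeneration, and Section \ref{sec:key} proves the theorem.

All schemes are over $\ZZ[1/2]$. A \emph{base} is a connected regular noetherian scheme. A \emph{family} is a smooth projective morphism of constant relative dimension to a base, and it is \emph{connected} if its geometric fibers are. We write $H^2(S)$ for $H^2_{\text{\'et}}(S,\mu_2)$, in additive notation, so that
$$
0\to\Pic(S)/2\xrightarrow{\ c_1\ }H^2(S)\to\Br(S)[2]\to0 .
$$

\section{Symplectic 4-groups and the metaplectic class}\label{sec:4groups}

\subsection{}
Let $R=\ZZ[1/2,i]$, and let $E_g$ be the free $R$-module with basis $e_w$, $w\in(\ZZ/2\ZZ)^g$. The formulas
\begin{equation}\label{eq:weil}
\begin{gathered}
\sigma\mat IB0I e_w=i^{\,w^tBw}e_w,\qquad
\sigma\mat A00{A^{-t}}e_w=\sqrt{\det A}\;e_{A^{-t}w},\\
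\sigma\mat 0I{-I}0e_w=(1-i)^{-g}\sum_{w'}(-1)^{w^tw'}e_{w'}
\end{gathered}
\end{equation}
define a homomorphism $\sigma:\Sp_{2g}(\ZZ/4\ZZ)\to\mathrm{GL}(E_g)/\{\pm1\}$ \cite[\S\S1, 3]{BCRR}. Here $\det A\in(\ZZ/4\ZZ)^\times=\{\pm1\}$. This is the Weil representation on theta constants of second order.

The group $G_g:=\GSp_{2g}(\ZZ/4\ZZ)$ is the semidirect product of $\Sp_{2g}(\ZZ/4\ZZ)$ and the group generated by $\kappa=\mat I00{-I}$. On the generators \eqref{eq:weil}, conjugation by $\kappa$ corresponds to $i\mapsto-i$. So $\sigma$ extends to a homomorphism from $G_g$ to the semilinear automorphisms of $E_g$ modulo $\pm1$, with $\kappa$ acting by conjugation of coordinates. Pulling back gives a central extension
$$
1\to\mu_2\to\widetilde G_g\to G_g\to1 .
$$

As in \cite{C1}, a \emph{symplectic $4$-group scheme} over $S$ is a finite \'etale group scheme $K$, locally isomorphic to $(\ZZ/4\ZZ)^{2g}$, with a perfect alternating pairing $e$ into $\mu_4$. A \emph{frame} is a generator of $\mu_4$ together with a basis of $K$ that is symplectic with respect to it. The frames form a $G_g$-torsor.

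\begin{definition}\label{def:mp}
The \emph{metaplectic class} $\met(K)\in H^2(S)$ is the class of the gerbe of liftings of the frame torsor to $\widetilde G_g$. A \emph{symplectic lattice} is a torsion-free lisse $\ZZ_2$-sheaf $V$ with a perfect alternating pairing into $\ZZ_2(1)$. We put $\met(V):=\met(V/4)$.
\end{definition}

Inverting the generator of $\mu_4$ identifies the frame torsors of $e$ and $e^{-1}$. So the sign of the pairing does not affect $\met$.

\begin{definition}
Let $F$ be a lisse $\QQ_2$-sheaf or a locally free $\ZZ/4\ZZ$-sheaf. Its determinant modulo $4$ is a character $\sgn(F)\in H^1(S,\mu_2)$. Let $\cS(F)$ be the associated line bundle, and put $s(F):=c_1(\cS(F))$.
\end{definition}

Equivalently, $s(F)$ is the obstruction to lifting $\sgn(F)$ to a $\mu_4$-torsor. It is additive in exact sequences and invariant under duality. It is also invariant under Tate twists, since $\sgn\QQ_2(1)$ is the Kummer class of the unit $-1$. In particular $s(V_\QQ)=0$ for a symplectic lattice $V$.

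\begin{proposition}\label{prop:rules}
\begin{itemize}
\item[(i)] $\met(K\oplus K')=\met(K)+\met(K')$.
\item[(ii)] If $I\subset K$ is isotropic and locally free of rank $g$, then $\met(K)=s(I)$.
\item[(iii)] Let $\pi:S[\sqrt c\,]\to S$, where $c$ is a unit. Then $\met(\pi_*K)=\Cor\met(K)$ and $s(\pi_*F)=\Cor s(F)$. Twisting a sheaf on $S$ by the quadratic character $\varepsilon$ of $\pi$ changes neither $\met$ nor $s$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $\sigma(\gamma\oplus\gamma')=\sigma(\gamma)\otimes\sigma(\gamma')$ when $\gamma$ and $\gamma'$ have the same multiplier. This is clear for $\kappa$ and for block upper unipotent matrices. It follows for the lower ones on conjugating by the third matrix of \eqref{eq:weil}, and these elements generate.

(ii) The frame torsor reduces to the group $P$ of block upper triangular matrices $p=\mat A*0*$. If the factor $\sqrt{\det A}$ is omitted, the first two formulas of \eqref{eq:weil} and the action of $\kappa$ define a true semilinear representation $\rho$ of $P$. The lifts of $p$ are therefore the elements $\zeta\rho(p)$ with $\zeta^2=\det A$. Hence lifting the torsor amounts to lifting $\sgn(I)$ to a $\mu_4$-torsor.

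(iii) The frame torsor of $\pi_*K$ reduces to the group generated by the pairs $\gamma\oplus\gamma'$ and the exchange of the two summands. By \eqref{eq:weil}, the exchange acts on $E_g\otimes E_g$ by $i^g$ times the flip. Without the scalar $i^g$, the gerbe of liftings would be the pushout, along the norm $\pi_*\mu_2\to\mu_2$, of the direct image of the gerbe for $K$. Its class is $\Cor\met(K)$. As in (ii), the scalar adds $g\,s(\varepsilon)$. This is zero because $\varepsilon$ is the Kummer class of a unit.

Similarly $\sgn(\pi_*F)=\Cor\sgn(F)+\mathrm{rk}(F)\,\varepsilon$. The last assertion follows from $\pi_*\pi^*K=K\oplus(K\otimes\varepsilon)$ and $\Cor\circ\pi^*=2=0$.
\end{proof}

\begin{corollary}\label{cor:witt}
Let $V,V'$ be symplectic lattices, and let $I\subset V_\QQ$ be an isotropic lisse subsheaf such that $I^\perp/I$ is isometric to $V'_\QQ$. Then $\met(V)=\met(V')+s(I)$.
\end{corollary}

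\begin{proof}
Give $V\oplus V'$ the difference of the two pairings. Then $I^\perp$ is a lagrangian in $(V\oplus V')_\QQ$, and its intersection with the lattice is saturated. By (i) and (ii),
$$
\met(V)+\met(V')=s(I^\perp)=s(I)+s(V'_\QQ)=s(I).\qedhere
$$
\end{proof}

\section{Multiplier classes and determinant line bundles}\label{sec:det}

\subsection{}
For a family $f:X\to S$ of dimension $d$, write $H^i_X=R^if_*\QQ_2$ and $\lambda_p(X)=c_1(\det Rf_*\Omega^p_{X/S})\in H^2(S)$. Poincar\'e and Serre duality give
\begin{equation}\label{eq:dual}
s(H^i_X)=s(H^{2d-i}_X),\qquad\lambda_p(X)=\lambda_{d-p}(X).
\end{equation}
If $d$ is odd, then $V_X$ is a symplectic lattice. In that case $s(H^d_X)=0$, and so $\sum_is(H^i_X)=0$.

\begin{definition}
The \emph{multiplier class} $\mu(X)$ and the \emph{Hodge class} $h(X)$ in $H^2(S)$ are
\begin{align*}
\mu(X)&=\met(V_X)+\sum_{i<d}s(H^i_X),& h(X)&=\sum_{p\le m}\lambda_p(X)&&\text{if }d=2m+1,\\
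\mu(X)&=\sum_{i}s(H^i_X),& h(X)&=\lambda_m(X)&&\text{if }d=2m.
\end{align*}
\end{definition}

Both commute with base change. Theorem \ref{thm:main} says that $\mu(X)=h(X)$ for $d$ odd. The case of even $d$ is known.

\begin{proposition}[Saito]\label{prop:even}
If $X\to S$ has even dimension $d$, then $\mu(X)=h(X)$.
\end{proposition}

\begin{proof}
We use \cite[Theorem 2]{S1}. For a smooth projective scheme of even dimension $d$ over a field of characteristic not $2$, it states that the character $\det H^d(\QQ_\ell(d/2))$ is the Kummer class of the discriminant of $H^d_{\mathrm{dR}}$, multiplied by an explicit sign.

Poincar\'e duality trivializes the square of $\det Rf_*\Omega^\bullet_{X/S}$. The resulting $\mu_2$-torsor is given at the generic point by that discriminant, up to sign. Since $S$ is normal, it differs from $\sgn(H^d_X)$ by the Kummer class of $\pm1$. Thus $\det Rf_*\Omega^\bullet_{X/S}\simeq\cS(H^d_X)$. Now use the Hodge filtration and \eqref{eq:dual}.
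\end{proof}

\begin{proposition}\label{prop:bundle}
Let $X\to S$ have dimension $n=2m+1$, and let $B=\PP(T_{X/S})$. Then $\mu(B)=\mu(X)$ and $h(B)=h(X)$.
\end{proposition}

\begin{proof}
Up to Tate twists, $H^i_B=\bigoplus_{j=0}^{2m}\xi^jH^{i-2j}_X$, where $\xi$ is the hyperplane class. In the middle degree $n+2m$, the terms with $j<m$ span an isotropic subsheaf $I$, and $I^\perp/I$ is isometric to $H^n_X$. Put $s_i=s(H^i_X)$. Corollary \ref{cor:witt} gives
$$
\mu(B)=\met(V_X)+\sum_{r=1}^ms_{n+2r}+\sum_{r=-m}^m\ \sum_{i<n+2r}s_i .
$$
By \eqref{eq:dual} and $s_n=0$, the terms $r$ and $-r$ of the double sum add up to $s_{n+2r}$ for $r>0$. Hence $\mu(B)=\mu(X)$.

Similarly $\lambda_p(B)=\sum_{j=0}^{2m}\lambda_{p-j}(X)$. Therefore
$$
h(B)=\sum_{q\le2m}(2m+1-q)\lambda_q(X)=\sum_{q\text{ even}}\lambda_q(X)=h(X),
$$
again by \eqref{eq:dual}.
\end{proof}

\subsection{}
Let $f:Y\to S$ be a family of dimension $2m+2$. Following Hirzebruch \cite{Hi}, for line bundles $L_j$ on $Y$ put
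$$
\chi_y(L_1,\dots,L_r)=Rf_*\Bigl(\sum_p\Omega^p_{Y/S}\,y^p\cdot\prod_j\phi(L_j)\Bigr)\in K_0(S)[[y]],\qquad
\phi(L)=\frac{1-L^{-1}}{1+yL^{-1}} .
$$
Suppose that, after a base change, sections of the $L_j$ cut out a smooth complete intersection. By the Koszul and conormal sequences, the coefficient of $y^p$ then becomes the direct image of its sheaf of $p$-forms.

Define $h(L_1,\dots,L_r)\in H^2(S)$ by applying $c_1\circ\det$ to these coefficients and summing over $p\le m$ if $r=1$, over $p=m$ if $r=2$, and over $p\le m-1$ if $r=3$. This class pulls back to the Hodge class of any smooth complete intersection of the given type. Write $L=L_1\otimes L_2$ and $\phi_j=\phi(L_j)$. The elementary identity
$$
\phi(L)=\phi_1+\phi_2+(y-1)\phi_1\phi_2-y\,\phi_1\phi_2\,\phi(L)
$$
gives
\begin{equation}\label{eq:hodge}
h(L)=h(L_1)+h(L_2)+h(L_1,L_2)+h(L_1,L_2,L).
\end{equation}
The next section proves the counterpart of \eqref{eq:hodge} for $\mu$.

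\section{Linear systems}\label{sec:linear}

\subsection{}
Call a morphism of bases $T\to S$ \emph{faithful} if $H^2(S)\to H^2(T)$ is injective. Vector bundles and $\GG_m\times S$ are faithful over $S$, and they have the same Picard group as $S$.

\begin{lemma}\label{lem:open}
Let $U$ be a dense open subset of a base $T$.
\begin{itemize}
\item[(i)] If $\cO(\Delta)$ is a square for every prime divisor $\Delta\subset T\smallsetminus U$, then $U\to T$ is faithful.
\item[(ii)] If $\Delta$ is a prime divisor and some class in $H^1(T\smallsetminus\Delta,\mu_2)$ is ramified along $\Delta$, then $\cO(\Delta)$ is a square.
\end{itemize}
\end{lemma}

\begin{proof}
Since $T$ is regular, $\Br(T)\to\Br(U)$ is injective, and $\Pic(U)$ is the quotient of $\Pic(T)$ by the classes of the prime divisors outside $U$. This gives (i). In (ii) the class is represented by a rational function whose divisor is congruent to $\Delta$ modulo $2$.
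\end{proof}

For the rest of this section, $f:Y\to S$ is a connected family of even dimension $n+1=2m+2$. Call a line bundle $L$ on $Y$ \emph{very positive} if, on each geometric fiber, its higher cohomology vanishes and its sections realize arbitrary $2$-jets at any two distinct points. Any line bundle becomes very positive after twisting by a high power of an ample one.

Let $\Aff(L)\to S$ be the vector bundle of sections of such an $L$. For a closed subscheme $Z\subset Y$ smooth over $S$, let $\Delta_Z\subset\Aff(L)$ be the closed set of sections $a$ such that $a|_Z$ is not transversal to zero.

\begin{lemma}\label{lem:disc}
Suppose that $Z$ is connected as a scheme, of relative dimension $d$.
\begin{itemize}
\item[(i)] $\Delta_Z$ is a prime divisor. At its generic point, $a|_Z$ vanishes to second order at exactly one point, and its Hessian there is non-degenerate.
\item[(ii)] If $d$ is odd, the character $\sgn$ of the total cohomology of the family $\{a|_Z=0\}$ is ramified along $\Delta_Z$.
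\item[(iii)] If $d$ is odd or $L$ is a square, then $\cO(\Delta_Z)$ is a square.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r$ be the rank of $\Aff(L)$. The pairs $(z,a)$ such that the $1$-jet of $a|_Z$ vanishes at $z$ form a vector bundle over $Z$. It is irreducible, of dimension $r-1$ over $S$, and its image is $\Delta_Z$. In each fiber, the pairs with degenerate Hessian and the pairs with a second such point have dimension at most $r-2$. This proves (i).

If $d$ is odd, let $Z'\to\Aff(L)$ be the universal zero locus of $a|_Z$. If $d$ is even and $L$ is a square, let $Z'$ be the universal double cover $z^2=a$ of $Z$. In both cases $Z'$ is regular, has even relative dimension, and is smooth outside $\Delta_Z$. Over the generic point of $\Delta_Z$ it has a single ordinary double point. The space of vanishing cycles is then a line, on which inertia acts by its nontrivial quadratic character \cite[XV]{SGA7}. So inertia acts by that character on the determinant of the cohomology. This proves (ii), and (iii) follows from Lemma \ref{lem:open}(ii).
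\end{proof}

\begin{proposition}\label{prop:constant}
For $L$ very positive there is a class $\mu(L)\in H^2(S)$ with the following property. For every base $T$ over $S$ and every section of $L$ on $Y_T$ cutting out a divisor $X$ smooth over $T$, we have $\mu(X)=\mu(L)|_T$.
\end{proposition}

\begin{proof}
Let $X$ be the universal smooth divisor over $U=\Aff(L)\smallsetminus\Delta_Y$. Since $H^2(\Aff(L))=H^2(S)$, it suffices to extend $\mu(X)$ to $\Aff(L)$. Line bundles extend. So, by purity for the Brauer group \cite{Ce}, it suffices to show that the Brauer class of $\met(V_X)$ is unramified at the generic point of $\Delta_Y$.

Work over the fraction field of the henselian local ring at that point. Let $I\subset V_{X,\QQ}$ be the span of the vanishing cycle. It is isotropic and Galois stable. By the Picard--Lefschetz formula \cite[XV]{SGA7}, inertia acts trivially on the symplectic lattice $V'=(V_X\cap I^\perp)/(V_X\cap I)$. Since $s$ vanishes over a field, Corollary \ref{cor:witt} gives $\met(V_X)=\met(V')$, which is unramified.
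\end{proof}

The class $\mu(L)$ need not be unique. We fix a choice for each $L$.

\subsection{}
Let $L$ be very positive, let $T$ be a base over $S$, and let $a_0,a$ be sections of $L$ on $Y_T$. Let $T'$ be either $T$ or a connected double cover $T[\sqrt c\,]$ with $c$ a unit. We make two assumptions.
\begin{itemize}
\item[(a)] Over $T'$, the divisor $X_0$ of $a_0$ is a sum $D_1+D_2$ of connected families meeting transversally. They are conjugate if $T'\neq T$.
\item[(b)] On the double locus $Z$ of $X_0$, the section $a$ is transversal to zero, and its zero locus $W$ is empty or a connected family.
\end{itemize}
Let $\widetilde X\to T$ be the normalization of $X_0$. It is $D_1\sqcup D_2$ if $T'=T$, and it is $D_1$ regarded over $T$ otherwise.

\begin{proposition}\label{prop:degen}
We have $\mu(L)|_T=\mu(\widetilde X)+\mu(Z)+\mu(W)$ in $H^2(T)$.
\end{proposition}

\begin{proof}
\emph{The limit lattice.} Let $\cX\subset Y\times_S\Aff^1_T$ be defined by $a_0+ta=0$. It is smooth over $\Aff^1_T$ along $X_0\smallsetminus Z$. In \'etale coordinates it is given by $xy+t=0$ along $Z\smallsetminus W$, and by $xy+tz=0$ along $W$. Hence there is an open neighborhood $O$ of $\{t=0\}$ such that $\cX$ is smooth over $O^\circ=O\smallsetminus\{t=0\}$.

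Let $k\subset k'$ be the function fields of $T$ and $T'$. Over $k'[[t]]$, let $\rho:\cX'\to\cX$ be the blow-up of $D_1=\{x=t=0\}$. It is an isomorphism away from $W$ and a $\PP^1$-bundle over $W$. The charts $x=bt$ and $t=bx$ show that $\cX'$ is regular and semistable. Its special fiber consists of $\mathrm{Bl}_WD_1$ and $D_2$, meeting in a copy of $Z$.

So the monodromy around $t=0$ is unipotent, and the characters $\sgn(H^i_\cX)$ extend to $O$. For each $j$, the sheaf $V_\cX/2^j$ extends across $\tau=0$ after a substitution $t=\tau^{2^r}$, by purity of the branch locus. Restricting to $\tau=0$ gives a symplectic lattice $V_0$ on $T$. At the generic point it is the middle cohomology lattice, viewed as a representation of the absolute Galois group $\Gamma$ of $k((t))(t^{1/2^\infty})$.

On $O^\circ$ we have $\mu(\cX)=\mu(L)$. After the substitution both sides extend across $\tau=0$. The extensions agree by Lemma \ref{lem:open}(i), because this divisor is principal. Writing $H^i_0$ for the limit cohomology, we obtain
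\begin{equation}\label{eq:limit}
\mu(L)|_T=\met(V_0)+\sum_{i<n}s(H^i_0).
\end{equation}
Lisse subsheaves and identities between characters are determined at the generic point of $T$. We may therefore construct them over $k$.

\smallskip
\emph{A lagrangian.} On $X_{0,\bar k}$ consider the $\Gamma$-equivariant perverse sheaves
$$
\Psi=R\Psi\QQ_2(m+1)[n],\qquad A=\QQ_{2,X_0}(m+1)[n],
$$
$$
\widetilde A=\QQ_{2,\widetilde X}(m+1)[n],\qquad P=\QQ_{2,W}(m)[n-2].
$$
Write $\vee$ for Verdier duality twisted by $(1)$. The sheaves $\Psi$, $\widetilde A$ and $P$ are self-dual, and their pairings induce Poincar\'e duality on cohomology; for $\Psi$ see \cite[\S4]{Il}. Give $Q=\Psi\oplus\widetilde A$ the difference of the two pairings. The natural map $A\to Q$ is isotropic. Indeed, a map $A\to A^\vee$ is a Borel--Moore class of top degree, so it is determined on the smooth locus, where the two pairings agree.

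We claim that $A$ is a subsheaf of $Q$, and that there is an equivariant isomorphism
\begin{equation}\label{eq:claim}
A^\perp/A\simeq P\otimes\chi
\end{equation}
preserving the pairings up to sign. Here $\chi$ is either trivial or the character $\varepsilon$ of $T'/T$.

To see this, form the corresponding sheaves $\Psi',A',\widetilde A'$ for the semistable model $\cX'$. The cone of $A'\to\Psi'$ and the kernel of $A'\to\widetilde A'$ are both Tate twists of $\QQ_{2,Z}[n-1]$. So $A'$ is a perverse subsheaf of $\Psi'\oplus\widetilde A'$ of half the total length. It is isotropic as above, and hence lagrangian.

Now apply $R\rho_*$. We have $R\rho_*\Psi'=\Psi$. The blow-up formula gives an orthogonal decomposition $R\rho_*\widetilde A'=\widetilde A\oplus P$, with minus the usual pairing on $P$. The description of the fibers of $\rho$ shows that $\Lambda=R\rho_*A'$ is an extension of $P$ by $A$, with quotient map $\Lambda\to\widetilde A\oplus P\to P$. Thus $\Lambda$ is a lagrangian perverse subsheaf of $Q\oplus P$ which meets $Q$ in $A$ and projects onto $P$.

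It follows that $\Lambda$ projects isomorphically onto $A^\perp$, and that $\Lambda/A$ is the graph of an isomorphism $A^\perp/A\simeq P$ preserving the pairings up to sign. This isomorphism commutes with the subgroup of $\Gamma$ fixing $k'$. By (b), the only isometries of $P$ are $\pm1$. So $\Gamma$ acts on the isomorphism through a character of $\mathrm{Gal}(k'/k)$, which proves \eqref{eq:claim}.

\smallskip
\emph{Signs.} Put $C=Q\oplus(P\otimes\chi)$. By \eqref{eq:claim} there is a self-dual equivariant exact sequence
$$
0\to A^\perp\to C\to(A^\perp)^\vee\to0 .
$$
Write $E^i$ and $C^i$ for the hypercohomology groups of $A^\perp$ and $C$. The image $I$ of $E^0$ in $C^0$ is lagrangian, and $C^0$ has the symplectic lattice $V_0\oplus V_{\widetilde X}\oplus(V_W\otimes\chi)$. Corollary \ref{cor:witt} and Proposition \ref{prop:rules} give
$$
\met(V_0)+\met(V_{\widetilde X})+\met(V_W)=s(I).
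$$
The exact sequence
$$
\cdots\to E^{-1}\to C^{-1}\to(E^1)^\vee\to E^0\to I\to0
$$
shows that $\sgn(I)+\sum_{i<0}\sgn(C^i)=\sum_i\sgn(E^i)$, up to the Kummer class of $-1$. The sheaf $A^\perp$ has a filtration whose quotients are $\widetilde A$, $P\otimes\chi$, and a shifted Tate twist of $\QQ_{2,Z}\otimes\varepsilon$. The first two contribute nothing to $s$, since $\widetilde X$ and $W$ have odd dimension. Twists by $\varepsilon$ do not change $s$. Therefore
$$
s(I)+\sum_{i<0}s(C^i)=\mu(Z).
$$
Adding the two formulas for $s(I)$ and using \eqref{eq:limit} proves the proposition.
\end{proof}

\section{The key formula}\label{sec:key}

\begin{theorem}\label{thm:branch}
Let $Y\to S$ be a connected family of even dimension. Let $B\subset Y$ be a divisor which is a connected family over $S$, and suppose that $\cO(B)$ is a square. Then $\mu(B)=h(B)$.
\end{theorem}

\begin{proof}
We use induction on the dimension of $Y$, for all bases at once. In both steps below, $Z\subset Y_T$ has codimension two, and $W\subset Z$ is cut out by a section of an ample square. If $\dim Y=2$, then $W$ is empty. Otherwise $Z$ and $W$ are connected families, being successive ample divisors of positive dimension in a connected family. So in all cases $\mu(W)=h(W)$ by induction. Also $\mu(Z)=h(Z)$ by Proposition \ref{prop:even}.

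\smallskip
\emph{Step 1: if $M$ and $M^2$ are very positive, then $\mu(M^2)=h(M^2)$.}

Let $T_0=\GG_m\times\Aff(M)\times_S\Aff(M)$, with coordinates $(c,u,v)$, and let $\pi:T_0'=T_0[\sqrt c\,]\to T_0$. Put
$$
a_0=u^2-cv^2=a_1a_2,\qquad a_1=u+\sqrt c\,v,\quad a_2=u-\sqrt c\,v .
$$
The coordinates $(\sqrt c,a_1,a_2)$ identify $T_0'$ with $\GG_m\times\Aff(M)\times_S\Aff(M)$. Let $D_j$ be the zero locus of $a_j$. We reach general position by three faithful base changes.

First, let $T_1\subset T_0$ be the open set where both $D_j$ are smooth divisors. The complement of its inverse image in $T_0'$ consists of two distinct conjugate prime divisors $\Delta_1$ and $\Delta_2$, the pullbacks of $\Delta_Y$. So $T_0\smallsetminus T_1$ is the prime divisor $\pi_*\Delta_1$. The line bundle $\cO(\Delta_1)$ comes from $S$, and its norm is therefore a square. Thus $T_1\to T_0$ is faithful. This is the reason for using conjugate divisors: removing $\Delta_1$ alone could kill a class of $\Pic(S)/2$.

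Second, let $T_2\subset T_1$ be the open set where $D_1$ and $D_2$ are transversal. Over it, $Z=\{u=v=0\}$ is a family. Apply Lemma \ref{lem:disc} to the odd-dimensional family $D_1$ and the variable section $a_2$. It shows that $T_1\smallsetminus T_2$ is a prime divisor, along which $\sum_i\sgn(H^i_Z)$ is ramified. By Lemma \ref{lem:open}, $T_2\to T_1$ is faithful.

Third, let $T\subset\Aff(M^2)\times_ST_2$ be the open set of sections $a$ that are transversal to zero on $Z$. Apply Lemma \ref{lem:disc}(iii) to each connected component of $Z$. It shows that $T\to T_2$ is faithful.

Over $T$, Propositions \ref{prop:rules}(iii) and \ref{prop:constant} give
$$
\mu(\widetilde X)=\Cor\mu(D_1)=\Cor\pi^*\mu(M)=0 .
$$
By Proposition \ref{prop:degen}, and by \eqref{eq:hodge} with $L_1=L_2=M$,
$$
\mu(M^2)|_T=\mu(Z)+\mu(W)=h(Z)+h(W)=h(M^2)|_T .
$$
Since $T\to S$ is faithful, Step 1 follows.

\smallskip
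\emph{Step 2: the divisor $B$.}

Write $\cO(B)=N^2$. Choose $H$ such that $H$, $M=N\otimes H$ and their squares are very positive. Let $T_1\subset\Aff(H^2)$ be the complement of $\Delta_Y\cup\Delta_B$. Let $D$ be the universal divisor over $T_1$, and put $Z=B\cap D$. Let $T\subset\Aff(M^2)\times_ST_1$ be the complement of $\Delta_Z$. Since $H^2$ and $M^2$ are squares, $T\to S$ is faithful by Lemmas \ref{lem:disc}(iii) and \ref{lem:open}(i).

Proposition \ref{prop:degen} for $X_0=B+D$, together with \eqref{eq:hodge}, gives over $T$
\begin{align*}
\mu(M^2)&=\mu(B)+\mu(H^2)+\mu(Z)+\mu(W),\\
h(M^2)&=h(B)+h(H^2)+h(Z)+h(W).
\end{align*}
The terms for $M^2$ and $H^2$ agree by Step 1, and so do those for $Z$ and $W$. Hence $\mu(B)=h(B)$ over $T$, and therefore over $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be the quotient of the blow-up of $X\times_SX$ along the diagonal by the exchange of the factors. The fixed locus of the involution is the exceptional divisor, and $2$ is invertible. So $Y$ is a connected family of dimension $2n$, and the quotient map is a flat double cover branched along $B\simeq\PP(T_{X/S})$. In particular $\cO(B)$ is a square. By Proposition \ref{prop:bundle} and Theorem \ref{thm:branch},
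$$
\mu(X)=\mu(B)=h(B)=h(X).\qedhere
$$
\end{proof}

\section{Theta bundles, half-forms and Galois representations}\label{sec:FE}

\subsection{}
Keep the hypotheses of Theorem \ref{thm:main}. Let $2g$ be the rank of $V_X$, and put $\underline\omega=\underline\omega_X\otimes\cS_X$. The theorem says that the gerbe of metaplectic liftings of $V_X/4$ is equivalent to the gerbe of square roots of $\underline\omega$. Fix an equivalence.

\'Etale locally, a lifting then determines a square root $\underline\omega^{1/2}$. Through $\sigma$ it also determines a vector bundle $\mathcal E$ of rank $2^g$. The automorphism $-1$ of the lifting acts by $-1$ on both. Hence
$$
\mathcal T_X:=\mathcal E\otimes\underline\omega^{-1/2}
$$
descends to a vector bundle on $S$. Its transition functions are the matrices \eqref{eq:weil}, divided by square roots of the transition functions of $\underline\omega$. This is the form of the classical transformation law, and we call $\mathcal T_X$ a \emph{bundle of second order theta functions} of $X$.

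The theorem also shows that the sheaf $V_X/4$ determines the class of $\underline\omega$ in $\Pic(S)/2$. For example, $\underline\omega$ is a square if $V_X/4$ is constant. When $S$ is an open subset of the spectrum of a ring of integers, a Galois representation modulo $4$ thus determines an ideal class modulo squares.

\subsection{}
Suppose that $S$ lies over $R=\ZZ[1/2,i]$. A \emph{theta characteristic} on a symplectic lattice $V$ is a quadratic form $q$ on $V/2$ refining the pairing. Let $\lambda$ be the $\mu_4$-valued character of the theta group constructed in \cite[\S2]{C1}. It is compatible with direct sums, and $\lambda^2$ is the Dickson invariant. Let $\cM$ be the associated theta multiplier bundle \cite[\S3]{C1}.

\begin{corollary}
If $V_X$ has a theta characteristic, then $\underline\omega\otimes\cM$ is a square in $\Pic(S)$.
\end{corollary}

\begin{proof}
It suffices to show that $\met(V)=c_1(\cM)$ for every symplectic lattice with theta characteristic. After adding copies of $\ZZ_2\oplus\ZZ_2(1)$, which is constant modulo $4$, we may assume that $q$ is even and $g\ge4$.

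Let $G$ be the group of similitudes of $\ZZ_2^{2g}$ that preserve $q$ and have multiplier in $1+4\ZZ_2$. Let $G^1$ be the kernel of the multiplier. The class $\met(V)-c_1(\cM)$ is pulled back from $\xi=\met-\partial\lambda\in H^2(G,\mu_2)$. Here $\partial$ is the boundary map for $\mu_8\to\mu_4$, with $G$ acting through the multiplier.

On the integral theta group $\Gamma_\theta=G\cap\Sp_{2g}(\ZZ)$, the class $\met$ is that of the cover defined by $\sqrt{\det(C\tau+D)}$ \cite[\S\S1--2]{BCRR}. By the classical functional equation of Riemann's theta function, so is $\partial\lambda$; see \cite{JM} and \cite[\S6]{C1}. The congruence subgroup property \cite{BMS} makes $G^1$ a direct factor of the profinite completion of $\Gamma_\theta$. Since $H^2$ of a profinite completion injects into $H^2$ of the group, $\xi$ vanishes on $G^1$.

Now $G/G^1\simeq\ZZ_2$, and $\Gamma_\theta$ has abelianization $\ZZ/4\ZZ$ \cite{JM}. By the Hochschild--Serre sequence, $\xi$ is therefore either $0$ or $\lambda^2\cup\eta$, where $\eta$ is the quadratic character of $G/G^1$.

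To exclude the second case, take the curve $y^2=x^3+ax+b$ over $\QQ(i)(a,b)$ with its odd characteristic, and stabilize as above. Both $\met$ and $c_1(\cM)$ vanish over this field, the first by Theorem \ref{thm:main}. But $\lambda^2\cup\eta$ becomes the symbol $(4a^3+27b^2,2)$, which has a nonzero residue along the discriminant. Hence $\xi=0$.
\end{proof}

\subsection{}
Over a field the Picard group vanishes, and the key formula becomes a restriction on Galois representations.

\begin{corollary}\label{cor:field}
Let $X$ be a smooth projective geometrically connected variety of odd dimension over a field $k$ of characteristic not $2$.
\begin{itemize}
\item[(i)] The representation of the absolute Galois group of $k$ on $V_X/4$ lifts to $\widetilde G_g$.
\item[(ii)] If $k$ is infinite and $V_X$ has rank two, there is an elliptic curve $E$ over $k$ with a symplectic isomorphism $V_X/4\simeq E[4]$.
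\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} gives $\met(V_X)=0$, which is (i).

For (ii), let $K$ be any symplectic $4$-group scheme of rank two. The pairs $(E,\,E[4]\simeq K)$ are classified by a twist of the modular curve of level $4$. Its compactification is a conic $C_K$. We show that $C_K$ has Brauer class $\met(K)$. For $K=V_X/4$ it is then isomorphic to $\PP^1_k$, and so it has a rational point that is not a cusp.

Let $G_1$ act on affine space of dimension $|G_1|$ over $R$, through the multiplier on $R$ and the regular representation on the coordinates. Let $U$ be the open set where the coordinates are distinct. The base $U/G_1$ carries a tautological $K_0$. Every $K$ over an infinite field is a pullback of $K_0$, since a general function on its frame torsor has distinct conjugates. So it suffices to treat $K_0$.

Let $F$ be the function field of $U/G_1$, so that $\Br(U/G_1)\subset\Br(F)$. Over $F(C_{K_0})$, the group scheme $K_0$ comes from an elliptic curve, and $\met(K_0)$ vanishes by (i). By Witt's theorem on function fields of conics, the Brauer class of $\met(K_0)$ is either $0$ or $[C_{K_0}]$.

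It is not zero. Indeed, $\sigma$ sends $\mat1201$ and $\mat1021$ to the anticommuting matrices $\pm\mat100{-1}$ and $\pm\mat0110$. Let the Galois group of $\CC(\sqrt x,\sqrt y)/\CC(x,y)$ act on $(\ZZ/4\ZZ)^2$ through these two elements. The resulting $K$ has $\met(K)=(x,y)\neq0$.
\end{proof}

The conclusion is a real constraint. Holden \cite{Ho} found surjective representations $\mathrm{Gal}(\overline\QQ/\QQ)\to\mathrm{GL}_2(\ZZ/4\ZZ)$ with cyclotomic determinant that come from no elliptic curve. By Corollary \ref{cor:field}, none of them is of the form $V_X/4$, whatever the odd dimension of $X$.

\begin{thebibliography}{BCRR}

\bibitem[AV]{AV} A.~Abdurrahman and A.~Venkatesh, \emph{Symplectic $L$-functions and symplectic Reidemeister torsion (mod squares)}, arXiv:2303.13436.

\bibitem[BMS]{BMS} H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES 33 (1967).

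\bibitem[BCRR]{BCRR} D.~Benson, C.~Campagnolo, A.~Ranicki and C.~Rovi, \emph{Cohomology of symplectic groups and Meyer's signature theorem}, Algebr. Geom. Topol. 18 (2018); arXiv:1710.04851.

\bibitem[C1]{C1} L.~Candelori, \emph{The algebraic functional equation of Riemann's theta function}, arXiv preprint, December 2015.

\bibitem[C2]{C2} L.~Candelori, \emph{The transformation laws of algebraic theta functions}, arXiv:1609.04486.

\bibitem[CSZ]{CSZ} S.~Carmeli, M.~Shusterman and S.~Zehavi, \emph{Arithmetic Wu formulas and the generalized Hecke theorem}, arXiv:2606.06008.

\bibitem[\v Ce]{Ce} K.~\v Cesnavi\v cius, \emph{Purity for the Brauer group}, Duke Math. J. 168 (2019).

\bibitem[FC]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Hi]{Hi} F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, third edition, Springer, 1966.

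\bibitem[Ho]{Ho} C.~Holden, \emph{Mod $4$ Galois representations and elliptic curves}, Proc. Amer. Math. Soc. 136 (2008), 31--39.

\bibitem[HS]{HS} M.~Hopkins and I.~Singer, \emph{Quadratic functions in geometry, topology, and M-theory}, J. Differential Geom. 70 (2005).

\bibitem[Il]{Il} L.~Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994).

\bibitem[JM]{JM} D.~Johnson and J.~Millson, \emph{Modular Lagrangians and the theta multiplier}, Invent. Math. 100 (1990).

\bibitem[LP]{LP} M.~Levine and R.~Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. 176 (2009).

\bibitem[MB1]{MB1} L.~Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

\bibitem[MB2]{MB2} L.~Moret-Bailly, \emph{Sur l'\'equation fonctionnelle de la fonction th\^eta de Riemann}, Compositio Math. 75 (1990).

\bibitem[Q]{Q} D.~Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. 7 (1971).

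\bibitem[R]{R} M.~Rost, \emph{Norm varieties and algebraic cobordism}, Proc. ICM (Beijing, 2002), vol.~II.

\bibitem[S1]{S1} T.~Saito, \emph{Jacobi sum Hecke characters, de Rham discriminant, and the determinant of $\ell$-adic cohomologies}, J. Algebraic Geom. 3 (1994).

\bibitem[S2]{S2} T.~Saito, \emph{The second Stiefel--Whitney classes of $\ell$-adic representations of cohomology}, J. Reine Angew. Math. 681 (2013).

\bibitem[SGA7]{SGA7} P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[Sig]{Sig} \emph{A signature theorem in positive characteristic}, arXiv:2612.48657.

\end{thebibliography}

\end{document}
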